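\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\TOWER}{\mathbf{TOWER}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\var}[1]{\mathit{#1}}
\newcommand{\true}{\var{true}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Array Folds Logic with Unbounded\\ Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Array Folds Logic (AFL) is a quantifier-free logic for counting over integer
arrays. Daca, Henzinger, and Kupriyanov showed that universal quantifiers make it
undecidable. We show that quantifiers can be added without any limit on their
alternation, provided that counts are bounded from one side only. Our extension
has first-order quantifiers over indices, and atoms that compare the number of
matching cells between two quantified indices with a symbolic bound. If all these
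comparisons are upper bounds, or all are lower bounds, then satisfiability is
decidable and $\TOWER$-complete. The bounds may be arbitrary AFL terms, including
the results of folds over the same array. The logic summarizes loops that reset
their counters, and it defines relations outside Presburger arithmetic. It becomes
undecidable if the two directions are mixed, or if one comparison may add up two
counts.
\end{abstract}

\section{Introduction}

Specifications of array programs need both quantifiers and counting. A parser
accepts its input if \emph{every} field fits into a buffer. A protocol trace is
correct if \emph{every} request has \emph{some} reply that comes soon enough. The
size of the buffer and the deadline are usually not constants: they are read from
the input, or computed from it.

Array Folds Logic (AFL), introduced by Daca, Henzinger, and
Kupriyanov~\cite{AFL}, provides the counting but not the quantifiers. Its authors
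proved that the $\exists^*\forall^*$ extension is undecidable, and they proposed
to look for a decidable combination with some form of quantifier alternation.
Their proof of undecidability uses a formula saying that every window of length
$y$ contains exactly one marked cell, which defines multiplication by $y$.

This formula bounds the distance between marked cells from above and from below.
Either half is useful alone. For instance, the upper half
\begin{equation}\label{eq:field}
\forall i\,\forall j\,\bigl(\exists k\,(i\le k<j\land a[k]=\var{sep})\ \lor\
\#\true[i,j)\le \var{cap}\bigr)
\end{equation}
says that no stretch of $a$ without a separator is longer than $\var{cap}$. Here
$\#\alpha[i,j)$ counts the cells from $i$ to $j-1$ that satisfy $\alpha$. We prove
that such one-sided bounds can be used under arbitrary quantifiers, together with
all of AFL.

A one-sided formula is monotone in its bounds, but this does not decide it. The
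rest of the formula may equate $\var{cap}$ with, say, the number of separators, so
that relaxing the bound changes the array. Nor can the formula be rewritten into
an equivalent Presburger constraint on its integer variables, as is possible for
AFL (see Section~\ref{sec:example}).

Our results are as follows.

\textbf{1.} We define an extension of AFL by first-order quantifiers, and prove
that satisfiability of its one-sided formulas is decidable and $\TOWER$-complete
(Theorem~\ref{th:main}). The result extends from counts to sums of nonnegative
weights (Corollary~\ref{cor:sums}).

\textbf{2.} We prove that the truth of a one-sided sentence depends only on a
family of windows with bounded overlap, whatever its quantifier structure. This
gives an exact translation to machines with finitely many resettable counters
(Lemma~\ref{lem:translate}).

\textbf{3.} We decide emptiness for these machines, in which the symbolic bounds
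on the counters are tied by linear equations to the number of times each
transition is taken (Lemma~\ref{lem:eliminate}).

\textbf{4.} We show that the two restrictions on comparisons are needed: one
direction per formula, and one window per comparison (Theorem~\ref{th:undec}).

\paragraph{Related work.}
The quantified array fragments of~\cite{BMS,HIV} restrict the quantifier prefix
and have no counting terms. Unlike our logic, they can compare cells at different
quantified indices. Counting or summation is available in the logics
of~\cite{AGP,FL,Raya} and, over finite alphabets, in that of Klaedtke and
Rue{\ss}~\cite{KR}. These logics constrain finitely many totals, whereas
\eqref{eq:field} constrains an unbounded number of counts.

One-sided bounds are a known route to decidability in temporal logic. They
underlie parametric LTL~\cite{AELP} and the results of Bozzelli and
La~Torre~\cite{BL} on parametric timed automata. The latter allow linear
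constraints among the parameters, but not between the parameters and the counts of
the run. The closest precedent for our translation is the unilateral timed logic
of Krishna, Madnani, Majumdar, and Pandya~\cite{KMMP}, a future temporal logic
with constant bounds that they translate to timed automata. Our counters resemble
those of B- and S-automata~\cite{BC,Col}. That theory identifies functions that
are bounded on the same sets, which is too coarse to compare a bound with an exact
count.

\section{Quantified Array Folds Logic}

We recall AFL from~\cite{AFL}. Its formulas are Boolean combinations of array
equalities and linear constraints on integer terms $T$. Terms may contain lengths
$|a|$, reads $a[T]$, and the results of folds. A \emph{fold} scans an array from a
given index, using a finite control and integer counters with given initial
values. Its guards compare the current cell, the index, and the counters with
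integer terms. Counters change by constants, and each counter is monotone within
each strongly connected component of the control graph. The fold stops when it
breaks or leaves the array, and returns its index and counters.

\subsection{Syntax}

We add \emph{index variables} $i,j,\ldots$, which never occur free in a term $T$.
A \emph{cell predicate} $\alpha(i)$ is a Boolean combination of linear
inequalities in one index variable $i$, the cells $a[i],b[i],\ldots$ at that
index, and terms. Terms $T$ and formulas $\phi$ are extended as follows:
\begin{align*}
T &::= \cdots \mid \#\alpha\\
\psi &::= \alpha(i) \mid i\le j \mid \#\alpha[i,j)\le T \mid \neg\psi \mid
\psi\land\psi \mid \exists i\,\psi\\
\phi &::= \cdots \mid \psi \qquad\text{($\psi$ without free index variables).}
\end{align*}
A closed $\psi$ is a \emph{sentence}, and $\#\alpha[i,j)\le T$ is a \emph{window
atom}. We use $\lor$, $\to$, and $\forall$ as usual, and write
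$\#\alpha[i,j)\ge T$ for $\neg(\#\alpha[i,j)\le T-1)$.

\begin{definition}
A formula is \emph{upper} if every window atom occurs under an even number of
negations, and \emph{lower} if every window atom occurs under an odd number. It is
\emph{one-sided} if it is upper or lower.
\end{definition}

The restriction concerns window atoms only. Folds and the terms $\#\alpha$ may be
used with either polarity, so every AFL formula is one-sided.

\subsection{Semantics}

An interpretation gives a distinguished variable $n$ a nonnegative value that is
at least the length of every array. Cells outside an array read as $0$. Index
variables range over $I=\{0,\ldots,n\}$. The \emph{window} $[i,j)$ is the set
$\{k\mid i\le k<j\}$. The term $\#\alpha$ is the number of $k\in I$ that satisfy
$\alpha(k)$, and $\#\alpha[i,j)$ is the number of such $k$ in $[i,j)$.

\subsection{Expressive Power}

Formula~\eqref{eq:field} is upper. In the next two examples, names such as
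$\var{alarm}$ stand for cell predicates.

\begin{enumerate}
\item \textbf{Spacing} (lower). Any two alarms are separated by at least as many
heartbeats as there are errors in the whole array:
\[
\forall i\,\forall j\,\bigl(i<j\land\var{alarm}(i)\land\var{alarm}(j)\to
\#\var{beat}[i,j)\ge\#\var{error}\bigr).
\]
\item \textbf{Nested deadlines} (upper). Each request has a reply within $x$
steps, and each retry in between is acknowledged after at most $y$ writes:
\begin{multline*}
\forall i\,\Bigl(\var{req}(i)\to\exists j\ge i\,\bigl(\var{reply}(j)\land
\#\true[i,j)\le x\ \land\\
\forall k\in[i,j)\,(\var{retry}(k)\to\exists l\in[k,j)\,
(\var{ack}(l)\land\#\var{write}[k,l)\le y))\bigr)\Bigr).
\end{multline*}
\end{enumerate}

Negation exchanges upper and lower formulas, so our result decides validity as
well as satisfiability. Moreover, outermost existential index variables can be
replaced by integer variables, and a window between two of them then becomes a
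term $\#\alpha$. Hence one can check whether a one-sided formula of either kind
entails~\eqref{eq:field}, or entails the spacing property.

\section{Motivating Example}
\label{sec:example}

The following loop splits an input of length $n$ into fields. It rejects the input
if some field exceeds a capacity $\var{cap}\ge0$.
\begin{verbatim}
    for (i = len = seps = 0; i < n; i++)
      if (a[i] == sep) { seps++; len = 0; }
      else if (++len > cap) return ERROR;
\end{verbatim}
The successful executions are described exactly by~\eqref{eq:field} together with
$|a|=n$ and $\var{seps}=\#(i<n\land a[i]=\var{sep})$. Any AFL path condition can
be added to this summary. The number of fields remains symbolic, so a test
generator need not unroll the loop over them.

The loop is not an AFL fold, because \texttt{len} is reset arbitrarily often. No
other AFL formula summarizes it either. A successful execution exists if and only
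if
\[
0\le\var{seps}\le n\le\var{seps}+(\var{seps}+1)\cdot\var{cap}.
\]
This relation is not Presburger definable, while the encoding of~\cite{AFL} shows
that AFL defines only Presburger relations on its integer variables.

\section{Complexity}

We reduce satisfiability to emptiness of the following machines. Their resettable
counters are called clocks, to distinguish them from the counters of a fold. For a
path $\rho$, the vector $\Psi(\rho)$ records how often each transition occurs in
$\rho$.

\begin{definition}
A \emph{machine} is a finite automaton with finitely many \emph{clocks} and a
system of linear equations over $\Nb$,
\begin{equation}\label{eq:system}
A_0\Psi(\rho)+A_1\vec x+A_2\vec y=\vec b ,
\end{equation}
with integer coefficients. Each transition \emph{ticks} some clocks and then
\emph{resets} some clocks. Each clock $c$ has a bound $x(c)$, which is one of the
variables. The variables $\vec x$ that are bounds of clocks are the
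\emph{parameters}, and $\vec y$ are the other variables.

The resets of $c$ cut a run into \emph{blocks}. The last block, which is not
ended by a reset, is the \emph{tail}. The \emph{value} of a block is its number of
ticks of $c$. A \emph{solution} is an accepting run $\rho$ with values of the
variables that satisfy~\eqref{eq:system} and the following condition for every
clock $c$:
\begin{itemize}
\item in an \emph{upper} machine, every block has value at most $x(c)$;
\item in a \emph{lower} machine, every block but the tail has value at least
$x(c)$.
\end{itemize}
\end{definition}

The \emph{size} of a machine is the maximum of its numbers of states, transitions,
clocks, variables, and equations, and of the absolute values of its coefficients.
Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. The class
$\TOWER$ consists of the problems decidable in time $\mathrm{tow}(e(|\var{input}|))$
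for an elementary function $e$. Hardness refers to elementary
reductions~\cite{Schmitz}.

The next two lemmas are proved in Section~\ref{sec:procedure} and the appendix.

\begin{lemma}[Translation]\label{lem:translate}
From an upper (lower) formula $\phi$ one can compute, in time
$\mathrm{tow}(O(|\phi|))$, finitely many upper (lower) machines with at most
$|\phi|$ parameters each, such that $\phi$ is satisfiable iff one of them has a
solution.
\end{lemma}

\begin{lemma}[Elimination of a parameter]\label{lem:eliminate}
From an upper (lower) machine $\M$ with $d\ge1$ parameters one can compute, in
elementary time, finitely many upper (lower) machines with fewer than $d$
parameters, such that $\M$ has a solution iff one of them has.
\end{lemma}

\begin{theorem}\label{th:main}
Satisfiability is $\TOWER$-complete for upper formulas and for lower formulas.
Hardness holds already when all sentences have the prefix $\forall\forall\exists$.
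\end{theorem}

\begin{proof}
\emph{Membership.} Apply Lemma~\ref{lem:translate}, and then apply
Lemma~\ref{lem:eliminate} at most $|\phi|$ times. The resulting machines have no
clocks. For such a machine the set of vectors $\Psi(\rho)$ of accepting runs is
defined by an existential Presburger formula of polynomial size~\cite{SSMH}, which
we conjoin with~\eqref{eq:system} and solve. The total time is
$\mathrm{tow}(O(|\phi|))$.

\emph{Hardness.} We amplify multiplication triples, an idea from the lower bound
for Petri nets~\cite{CLLLM}. Call $(r,x,t)$ a \emph{triple} if $t=rx$. Suppose
that a clock with bound $x$ is reset $r$ times, ticks $t$ times in total, and does
not tick in its tail. If $(r,x,t)$ is a triple, then all $r$ blocks have value
exactly $x$, in a machine of either kind.

Consider a gadget that reads
$\mathtt a^{u_0}\mathtt b^{v_1}\mathtt a^{u_1}\cdots\mathtt b^{v_r}\mathtt a^{u_r}$,
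with separators around the powers. It has two clocks as above, whose $i$-th blocks
have values $2u_{i-1}+v_i$ and $v_i+u_i$. (Each $\mathtt a$ is read by two
transitions.) Given a triple, the gadget forces $u_i=2u_{i-1}$, and hence
$u_r=2^ru_0$. Every $u_0$ is possible once $x$ is large enough. Two copies, with
$u_0=1$ and $u_0=x'$, thus produce the triple $(2^r,x',2^rx')$. Starting from
$(1,x,x)$, a chain of $k$ such steps produces a triple whose first component is
$\mathrm{tow}(k)$ and whose second component is arbitrary.

With this triple we simulate $\mathrm{tow}(k)$ steps of a two-counter program that
loops in its halting state. For each counter we use the same gadget with block
values $u_{i-1}+v_i$ and $v_i+u_i$. The first block gets an extra tick if step $i$
increments the counter, and the second gets one if it decrements it. The two
gadgets are interleaved step by step, and the finite control sees whether
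$u_{i-1}=0$. Halting within $\mathrm{tow}(k)$ steps is
$\TOWER$-hard~\cite{Schmitz}.

Finally, store the run in an array of length $n$, with transitions numbered from
$1$. The entries of $\Psi(\rho)$ are terms $\#\alpha$, and a
$\forall\forall\exists$ sentence says that adjacent transitions fit together. We
can arrange that a resetting transition does not tick and does not come first.
The upper condition on a clock then has the form~\eqref{eq:field}, and the lower
condition is
\[
\forall i\,\forall j\,\bigl(i<j\land(i=0\lor\var{reset}(i))\land\var{reset}(j)
\to\#\var{tick}[i,j)\ge x\bigr). \tag*{\qed}
\]
\end{proof}

\subsection{Undecidable Extensions}

\begin{theorem}\label{th:undec}
Satisfiability is undecidable
\begin{enumerate}
\item for conjunctions of an upper and a lower formula;
\item for upper formulas, and for lower formulas, if atoms
$\#\alpha[0,i)+\#\beta[i,n)\le T$ are also admitted as window atoms.
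\end{enumerate}
\end{theorem}

\begin{proof}
The first claim adapts the argument of~\cite{AFL}. Let $a$ have length $z+1$ and
exactly $x+1$ entries equal to $1$, among them $a[0]$ and $a[z]$. An upper
sentence says that consecutive ones are at distance at most $y$, and a lower
sentence says that they are at distance at least $y$. For positive $x,y,z$ such an
array exists iff $z=xy$. This gives a reduction from Hilbert's Tenth
Problem~\cite{Mat}.

For the second claim we use an idea from weighted automata~\cite{ABK}. Let an
array of length $n$ list the instructions executed by a two-counter program.
Sentences without window atoms check the control flow and halting. The value of a
counter before step $i$ is $v_i=\#\var{inc}[0,i)-\#\var{dec}[0,i)$, and
\[
\#\var{inc}[0,i)+\#\var{dec}[i,n)=\#\var{dec}+v_i,\qquad
\#\var{dec}[0,i)+\#\var{inc}[i,n)=\#\var{inc}-v_i .
\]
Thus both $v_i\ge0$ and $v_i\le0$ can be written in either polarity. We require
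the former at every index, and the latter at every successful zero test. \qed
\end{proof}

\section{Decision Procedure}
\label{sec:procedure}

The procedure removes first the array contents, then the quantifiers, and finally
the parameters. To \emph{guess} means to branch over finitely many cases.

\subsection{From Arrays to Words}

A \emph{word instance} consists of a finite automaton over an alphabet $\Sigma$, a
sentence $\psi$, and a system of linear equations over $\Nb$ in the letter counts
and further variables. The atoms of $\psi$ are $S(i)$, $i\le j$, and
$\#S[i,j)\le x$, where $S\subseteq\Sigma$ and $x$ is a variable of the system. A
solution is an accepted word $w_0\cdots w_n$ with values of the variables that
satisfy $\psi$ and the system. The following reduction combines standard
constructions from~\cite{AFL,HL,AGP}.

\begin{lemma}\label{lem:words}
Satisfiability of an upper (lower) formula $\phi$ reduces in elementary time to
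finitely many word instances. Their sentences are upper (lower), have quantifier
depth $O(|\phi|)$, and contain at most $|\phi|$ window atoms.
\end{lemma}

\begin{proof}
Name all terms by fresh integer variables, from the inside out, and conjoin their
definitions.

\emph{Folds.} Cut the execution of a fold over $a$ into phases. A step that
changes the strongly connected component is a phase of its own. Every other phase
is a maximal sequence of steps within one component such that each difference
between a counter and a term in a guard has the same sign before all of these
steps. By monotonicity there are polynomially many phases. Guess them, with their
components and signs.

Introduce variables $p_0<\cdots<p_m$ for the phase boundaries, where $p_0$ is the
start index, and where $0\le p_0$ and $p_m\le|a|$ if $m>0$. A fresh array $r$ of
length $|a|$ records the state and branch used at each index. The value of a
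counter at index $t$ is its initial value plus a linear combination of terms
$\#(p_0\le i<t\land r[i]=e)$. A sentence without window atoms says that $r$
follows the control graph from the initial state through the guessed phases, that
no recorded branch breaks, and that each guard holds for the current cell, index,
and guessed signs. We require the signs to be correct before the first and the
last step of each phase. By monotonicity they are then correct throughout.
Finally, we require that the fold stops at $p_m$, and define its result by the
values there.

\emph{Array operations.} An array is now any map from $I$ to the integers, with a
length variable that satisfies $0\le|a|\le n$ and
$\#(i\ge|a|\land a[i]\ne0)=0$. A read $y=a[t]$ becomes $\#(i=t\land a[i]=y)=1$ if
$t\in I$, and $y=0$ otherwise. An equality $a=b$ becomes
$|a|=|b|\land\#(a[i]\ne b[i])=0$, and writes are treated in the same way.

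Guess a disjunct of the disjunctive normal form, and merge its sentences into one.
Guess which bounds are negative, and replace their window atoms by false.

\emph{Cells.} A \emph{type} $\tau$ assigns a truth value to each cell predicate.
The existence of cell contents of type $\tau$ at index $i$ is a Presburger formula
$R_\tau(i,\vec y)$ in $i$ and the integer variables. Eliminate its quantifiers.
Guess the truth values of the atoms that do not contain $i$, and the residues of
$\vec y$ modulo a common multiple $M$ of all moduli. Each remaining inequality, or
its negation, holds on an initial segment of $I$ whose size is Presburger
definable.

A letter consists of a type, the residue of $i$ modulo $M$, and one bit for each
of these segments. The automaton checks that the residues are consecutive from $0$,
that each bit marks an initial segment, and that $R_\tau$ evaluates to true at
each letter of type $\tau$. The sizes of the segments, the number $n+1$, and all
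terms $\#\alpha$ are sums of letter counts. Contents of different cells can be
chosen independently, so these words are exactly the descriptions of arrays. The
remaining Presburger constraints are a finite union of projections of linear
systems over $\Nb$. \qed
\end{proof}

\subsection{From Quantifiers to Clocks}

Fix an upper sentence $\psi$ and a word with positions $I=\{0,\ldots,n\}$. A
relation $E\subseteq I^2$ is \emph{monotone} if $E(u,v)$ implies $E(u',v')$
whenever $u'\ge u$ and $v'\le v$. In that case we call the pair $(u,v)$
\emph{stronger} than $(u',v')$.

A \emph{valuation} $D$ assigns to the $\ell$-th window atom of $\psi$ a monotone
relation $D_\ell$ that contains all $(u,v)$ with $v\le u$. The intended meaning of
the atoms is one such valuation. Two valuations \emph{agree on} a set $Z$ of pairs
if, for every $\ell$, they contain the same pairs of $Z$.

A pair $(u,v)$ \emph{crosses} $p$ if $\min(u,v)\le p<\max(u,v)$. A set of pairs is
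\emph{$m$-thin} if, for each $p$, there are at most $m$ positions that together
include an endpoint of every pair of the set crossing $p$. The union of an
$m$-thin and an $m'$-thin set is $(m+m')$-thin.

\begin{lemma}[Thin certificates]\label{lem:thin}
One can compute from $\psi$ a number $K$ with the following property. For every
word and every valuation $D$ there is a $K$-thin set $Z$ such that $\psi$ has the
same truth value under all valuations that agree with $D$ on $Z$. The number $K$
is obtained from $|\psi|$ by a constant number of exponentiations for each level
of quantifier depth.
\end{lemma}

We prove this by eliminating quantifiers while keeping track of two quantities. A
\emph{unary family} $P$ assigns to each valuation $D$ a set $P^D\subseteq I$. A
\emph{binary family} $E$ assigns to each $D$ a monotone relation $E^D$.

\begin{itemize}
\item $P$ has \emph{cost} at most $K$ if for every $D$ there is a $K$-thin set $Z$
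such that $P^{D'}=P^D$ for all $D'$ that agree with $D$ on $Z$.
\item $E$ has \emph{cost} at most $K$ if for every $D$, every $m\ge1$, and every
$m$-thin set $Y$ there is a $Km$-thin set $Z$ such that
$E^{D'}\cap Y=E^D\cap Y$ for all $D'$ that agree with $D$ on $Z$.
\item $E$ has \emph{backward rank} at most $K$ if, for all $D$ and $p$, the set
$\{(u,v)\in E^D\mid v\le p<u\}$ is a union of at most $K$ products $A\times B$.
The \emph{forward rank} is defined in the same way with $u\le p<v$.
\end{itemize}

A window atom has cost and backward rank at most $1$, although its forward rank
can be large. The next lemma shows that a bound on one of the two ranks is enough.
We write $(E\circ F)(u,v)$ for $\exists y\,(E(u,y)\land F(y,v))$.

\begin{lemma}\label{lem:compose}
If $E$ and $F$ have cost and backward rank at most $K$, then $E\circ F$ is a
binary family with backward rank at most $2K$ and cost at most $2K(6K+16)$. The
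same holds with forward ranks.
\end{lemma}

\begin{proof}
Put $G=E\circ F$, which is clearly monotone. Fix $D$ and omit it from the
notation.

\emph{Rank.} Let $v\le p<u$, and let $y$ witness $G(u,v)$. If $y\le p$, then
$(u,y)$ lies in one of the products $A\times B$ for $E$. So $(u,v)$ lies in
$A\times\{v'\le p\mid\exists y'\in B\;F(y',v')\}$, which is contained in $G$. If
$y>p$, we use a product for $F$ in the same way. The forward case is symmetric.

\emph{Cost.} Let $Y$ be $m$-thin. Let $Y_0$ consist of the strongest pairs of
$Y\cap G$ and the weakest pairs of $Y\setminus G$. A monotone relation that agrees
with $G$ on $Y_0$ agrees with it on $Y$. Each of the two parts of $Y_0$ is an
antichain, so no two of its pairs have the same first or the same second
component. Hence at most $4m$ pairs of $Y_0$ cross any given $p$.

For $(u,v)\in Y_0$ put
\[
e=\max\{y\mid E(u,y)\},\qquad f=\min\{y\mid F(y,v)\},
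\]
with $\max\emptyset=-1$ and $\min\emptyset=n+1$. Then $G(u,v)$ holds iff $f\le e$.
Choose an integer $y$ between $e$ and $f$, inclusive, as follows.
\begin{itemize}
\item In the backward case, take $y=f$ if $f>\max(u,v)$, and otherwise take $y=e$
if $e<\min(u,v)$.
\item In the forward case, take $y=e$ if $e>\max(u,v)$, and otherwise take $y=f$
if $f<\min(u,v)$.
\item If neither alternative applies, the interval between $e$ and $f$ meets the
interval between $u$ and $v$. Take $y$ in both.
\end{itemize}
Put the pairs $(u,y')$ and $(y',v)$, for $y'\in\{y-1,y,y+1\}\cap I$, into a
set~$Y'$.

The values of $E$ and $F$ on these pairs determine $G(u,v)$. If $f\le e$, then $y$
is a witness. If $e<f$, then $e\le z<f$ for some $z\in\{y-1,y\}$. In this case
$E(u,z+1)$ fails or $z=n$, and $F(z,v)$ fails or $z=-1$. For monotone relations
this excludes every witness.

It remains to show that $Y'$ is thin. Fix $p$. The pairs that come from a pair
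$(u,v)$ crossing $p$ are covered by at most $8m$ positions $u$ and $v$. Consider
any other pair of $Y'$ that crosses $p$. Its $u$ and $v$ lie on one side of $p$,
and $y'$ lies on the other. If $y$ is on the side of $u$ and $v$, then
$y'\in\{p,p+1\}$.

Suppose next that $u,v\le p<y$. In the backward case $y=f$. Then either $y=n+1$,
or $(y,v)$ lies in one of the $K$ products $A\times B$ for $F$, and the minimality
of $f$ gives $y=\min A$. In the forward case $y=e$, and $y=\max B$ for one of the
products for $E$. Finally suppose that $y\le p<u,v$. In the backward case $y=e$
is $-1$ or $\max B$ for a product for $E$. In the forward case $y=f$ is $\min A$
for a product for $F$.

These cases allow at most $2(K+1)$ values of $y$, and so at most $6(K+1)$ values
of $y'$. Thus $Y'$ is $(8m+6K+8)$-thin, and hence $(6K+16)m$-thin. Take the union
of the sets that determine $E$ and $F$ on $Y'$. \qed
\end{proof}

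\begin{proof}[of Lemma~\ref{lem:thin}]
We use four more operations on families.
\begin{enumerate}
\item A Boolean combination of unary families costs at most the sum of their
costs.
\item The diagonal $\{u\mid E(u,u)\}$ costs no more than $E$, since the pairs
$(u,u)$ cross nothing.
\item For a unary family $P$, let $O_P(u,v)$ mean that $v\le y\le u$ for some
$y\in P$. This is a binary family that costs no more than $P$. Its forward rank is
$0$. Its backward rank is at most $2$, because either $y\le p$ or $y>p$.
\item Let $E^*(u,v)$ mean $\neg E(v,u)$. This is a binary family with the same
cost as $E$. If one rank of $E$ is at most $K$, then the opposite rank of $E^*$ is
at most $2^K$. Indeed, within a product, the complement of a union of $K$ products
is a union of at most $2^K$ products.
\end{enumerate}

A \emph{backward form} is a positive Boolean combination of atoms $P(i)$ and
$E(i,j)$, with $i,j$ distinct variables, in which all costs and backward ranks are
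bounded independently of the word. \emph{Forward forms} are defined likewise. By
(2), atoms $E(i,i)$ may also be admitted. By (1) and (4), the negation of a form
of one kind is a form of the other kind.

Each kind is closed under existential quantification. To see this, pass to
disjunctive normal form. It suffices to treat
\[
\exists y\,\Bigl(P(y)\land\bigwedge_s E_s(i_s,y)\land\bigwedge_t F_t(y,j_t)\Bigr).
\]
We may assume that both conjunctions are nonempty, by adding the full relation
$I^2$ with a spare variable that is never quantified. Each $E_s$ bounds $y$ from
above, and each $F_t$ bounds it from below. The formula says that $P$ has an
element between the greatest lower bound and the least upper bound. It is
therefore equivalent to
\[
\bigwedge_{s,t}\,(E_s\circ O_P\circ F_t)(i_s,j_t).
\]
By (3) and Lemma~\ref{lem:compose}, this is a form of the same kind. Since
$\forall=\neg\exists\neg$, backward forms are also closed under universal
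quantification.

Letter tests, order atoms (which are given by $O_I$), their negations, and
unnegated window atoms are backward forms. So the upper sentence $\psi$ is
equivalent, under all valuations, to a backward form in the spare variable alone.
This is a unary family, and its cost bound is the required $K$. Each level of
quantifiers adds a constant number of exponentiations. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:translate}]
By Lemma~\ref{lem:words} it suffices to treat a word instance. Its sentence is
$\psi$ or $\neg\psi$, where $\psi$ is upper. Let $K$ be given by
Lemma~\ref{lem:thin}, and let $D$ be the intended valuation.

A \emph{schedule} gives, for each window atom, $2K$ tracks of pairwise disjoint
nonempty windows. It can be written into the word with two bits per track, which
mark the cells of the windows and their last cells. A schedule defines two
valuations:
\begin{itemize}
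\item $D^-_\ell(u,v)$ holds if $v\le u$, or if $[u,v)$ lies inside a window
scheduled for~$\ell$;
\item $D^+_\ell(u,v)$ holds if $[u,v)$ contains no window scheduled for $\ell$.
\end{itemize}
Both are first-order definable on the annotated word.

We claim that $\psi$ holds under $D$ iff it holds under $D^-$ for some schedule
whose windows all satisfy their atoms. For such a schedule $D^-\subseteq D$, which
gives one direction because $\psi$ is upper. Conversely, take $Z$ from
Lemma~\ref{lem:thin}. For each $\ell$, schedule the windows that are maximal among
the nonempty $[u,v)$ with $(u,v)\in Z\cap D_\ell$. They form an antichain in a
$K$-thin set, so each cell lies in at most $2K$ of them, and a greedy assignment
from left to right fits them on $2K$ tracks. Now $D^-$ agrees with $D$ on $Z$,
which proves the claim.

In the same way, $\neg\psi$ holds under $D$ iff it holds under $D^+$ for some
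schedule whose windows all violate their atoms. Here $D\subseteq D^+$, and for the
converse we schedule the minimal windows of $Z\setminus D_\ell$.

The annotated words that satisfy $\psi$ under $D^-$, or $\neg\psi$ under $D^+$,
form a regular language. Take an automaton for it and intersect it with the
automaton of the instance. Give each track of an atom $\#S[i,j)\le x$ a clock.
This clock ticks on the letters of $S$ inside the windows of the track, and is
reset at their last cells. Its bound is $x$ in the upper case, and a new variable
equal to $x+1$ in the lower case. Letter counts are sums of transition counts. All
clocks of one atom share a parameter, so there are at most $|\phi|$ parameters.
Both $K$ and the automaton are bounded by $\mathrm{tow}(O(|\phi|))$. \qed
\end{proof}

\subsection{Eliminating a Parameter}

There are two direct ways to remove a parameter $x$ from a machine of either kind.
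\begin{itemize}
\item \emph{Fixing.} To find the solutions with $x\le k$, guess the value of $x$
and add it to the system. Keep the clocks of $x$ in the finite control, truncated
at $k+1$.
\item \emph{Unrolling.} To find the solutions in which each clock of $x$ is reset
at most $k$ times, guess the numbers of resets and count them in the finite
control. The value of each block is then a sum of transition counts. Add its
comparison with $x$ to the system, using a slack variable.
\end{itemize}
In both cases the clocks of $x$ are deleted, and $x$ becomes an ordinary variable.
We must show that, after a suitable modification of the machine, one of the two
applies with an elementary $k$. Below, $\norm{\cdot}$ is the sum of the absolute
values.

\begin{lemma}\label{lem:hilbert}
For an integer matrix $B$ one can compute a number $H\ge1$, elementary in the size
of $B$, such that every vector $\vec v$ over $\Nb$ is a sum $\vec v_0+\vec h$ of
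vectors over $\Nb$ with $B\vec h=0$ and $\norm{\vec v_0}\le H\norm{B\vec v}$.
\end{lemma}

\begin{proof}
By Pottier's bound~\cite{Pottier}, the minimal nonzero solutions over $\Nb$ of a
homogeneous system with $r$ rows, each of norm at most $a$, have norm at most
$(1+a)^r$. Let $H$ be this bound for the system $B\vec v-\vec e^++\vec e^-=0$.
Take for $\vec e^+$ and $\vec e^-$ the positive and negative parts of $B\vec v$,
and write $(\vec v,\vec e^+,\vec e^-)$ as a sum of minimal solutions. At most
$\norm{B\vec v}$ summands are nonzero outside the components of $\vec v$. These
give $\vec v_0$, and the others give $\vec h$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:eliminate} for upper machines]
Let $s$ be the size of $\M$. Let $B$ consist of the columns $A_0\Psi(\gamma)$, for
the simple cycles $\gamma$ of $\M$, and the columns of $A_2$. Take $H$ from
Lemma~\ref{lem:hilbert}, and put $L=16s^5H$ and $C=56s^4HL$. Consider a solution
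whose run $\rho$ has minimal length $N$. We claim that some parameter $x$
satisfies $x\le C$ or $N\le Cx$.

Suppose instead that $C<x<N/C$ for all parameters. Call a block of $c$ \emph{long}
if its value exceeds $x(c)-2L$. Such a value exceeds $C/2$, so there are at most
$2sN/C$ long blocks. Cut $\rho$ into chunks of length $L$ and a remainder shorter
than $L$. A chunk is \emph{critical} if it contains one of the resets that delimit
a long block. At most $4sN/C$ chunks are critical.

In each other chunk, mark one occurrence of every transition that appears in it.
Then repeatedly cut out simple cycles that contain no marked occurrence. What
remains has length at most $s+(s+1)(s-1)\le2s^2$, and it uses the same set of
transitions as the chunk. Hence any selection of the removed cycles can be put
back.

Let $\vec z$ count the removed cycles of each kind, and let $R$ be the number of
transitions of $\rho$ that were not removed. Then
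\[
R\le L+\frac{4sLN}{C}+\frac{2s^2N}{L},\qquad
\norm{B(\vec z,\vec y)}\le s^2(1+\norm{\vec x}+R),
\]
where the second inequality follows from~\eqref{eq:system}. Decompose
$(\vec z,\vec y)=\vec v_0+\vec h$ by Lemma~\ref{lem:hilbert}. If $\vec h$
contained no cycle, we would have
\[
N\le R+s\norm{\vec z}\le2s^3H(1+\norm{\vec x}+R)
\le2s^3HN\Bigl(\frac{7sL}{C}+\frac{2s^2}{L}\Bigr)=\frac N2 .
\]
So $\vec h$ contains a cycle. Put back all cycles except those of $\vec h$, and
decrease $\vec y$ by the corresponding part of $\vec h$. This gives a shorter
accepting run that satisfies~\eqref{eq:system} with the same parameters.

We check the blocks of a clock $c$ in the new run. Treat the remainder as one more
chunk. Every chunk resets the same clocks as before. A block between two resets in
the same chunk has value at most $L\le x(c)$. Any other block begins at the last
reset in some chunk, or at the start of the run. It ends at the first reset in a
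later chunk, or at the end of the run. It thus has a counterpart in $\rho$. The
chunks without a reset of $c$ have not gained ticks. If neither delimiting chunk
was changed, the value has not grown. Otherwise one of them is not critical, so
the old value was at most $x(c)-2L$, and it has grown by at most $2L$. We have
found a shorter solution, and this contradiction proves the claim.

If $x\le C$, fixing applies. Suppose that $x>C$ and $N\le Cx$. Extend $\M$ with
copies of its transitions that omit some resets of the clocks of $x$. A solution
of the extended machine gives a solution of $\M$, since restoring resets only
splits blocks. Conversely, for each clock of $x$, merge consecutive blocks of
$\rho$ greedily as long as their total value is at most $x$. Any two consecutive
merged blocks have total value greater than $x$, so at most $2C$ resets remain.
Unrolling now applies to the extended machine. The algorithm outputs the machines
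from both cases for every parameter. \qed
\end{proof}

For lower machines we instead separate off the blocks that can be lengthened at
will by inserting cycles. The proof is in the appendix.

\subsection{Sums}

A \emph{weight array} $b$ has entries in $\Nb$ and is accessed only through sums.
The term $\Sigma_b\alpha$ is the sum of $b[k]$ over all $k$ with $\alpha(k)$, and
$\Sigma_b\alpha[i,j)\le T$ is a window atom for the same sum over $[i,j)$. A read
of $b$ is a sum over one index. Weight arrays are excluded from cell predicates,
since otherwise setting all entries equal to $y$ would define multiplication.

\begin{corollary}\label{cor:sums}
Theorem~\ref{th:main} remains true with weight arrays.
\end{corollary}

\begin{proof}
In the word of Lemma~\ref{lem:words}, insert $b[i]$ copies of a new letter
$(w_i,b)$ after each $w_i$. The automaton checks that new letters match the
preceding old letter, and otherwise ignores them. Relativize the quantifiers to
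old letters. Every sum is now a count of new letters, and polarities are
unchanged. \qed
\end{proof}

\section{Conclusion and Future Work}

AFL stays decidable under arbitrary quantification over indices, as long as the
counts in quantified windows are bounded from one side. The procedure is
necessarily non-elementary, and we have not implemented it. The hardness proof
uses a new parameter for each exponential, so formulas with few bounds and few
quantifiers are natural candidates for a practical solver. We leave open whether
quantifiers over sets of indices can be added, and how far the logic can be
combined with comparisons between cells at different quantified indices.

\appendix

\section{Proof of Lemma~\ref{lem:eliminate} for Lower Machines}

Suppose that a block contains a cycle that ticks its clock and can be repeated
freely. Then the block need not be measured, because it can be brought up to its
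bound afterwards. The cycle may contain blocks of other clocks, which must in turn
be dealt with by other cycles. We organize this by saturation, in the spirit of
Karp--Miller acceleration~\cite{KM} and of stabilisation~\cite{Col}.

\paragraph{Statuses.}
A \emph{status} $\sigma$ labels each clock as \emph{measured}, \emph{waiting}, or
\emph{paid}. Write $\sigma\sqsubseteq\sigma'$ if $\sigma'$ agrees with $\sigma$ on
all clocks that are not measured in $\sigma$. This is a partial order.

The lower machine $\M_0$ has states $(q,\sigma)$. Such a state is initial if $q$
is initial and no clock is paid, and it is final if $q$ is final. A transition of
$\M$ from $q$ to $q'$ has a copy from $(q,\sigma)$ to $(q',\sigma')$ whenever
\begin{itemize}
\item each clock that it does not reset has the same label in $\sigma$ and
$\sigma'$, and
\item each clock that it resets is not waiting in $\sigma$ and not paid in
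$\sigma'$.
\end{itemize}
The copy retains only the ticks and resets of the clocks that are measured in
$\sigma$. We call the retained resets \emph{checks}. The system~\eqref{eq:system}
is applied to the underlying transitions of $\M$.

A measured clock can change its label only at a check. So on a cycle without
checks, each clock is either never measured, or is measured throughout and is not
reset by the underlying transitions.

\paragraph{Plans.}
A vector $\vec h$ of transition counts is \emph{neutral} if it is a sum of cycles
without checks and $A_0\pi(\vec h)+A_2\vec y=0$ for some $\vec y$ over $\Nb$. Here
$\pi$ is the projection to the transitions of $\M$. Adding $\vec h$ to a run thus
preserves~\eqref{eq:system} without changing the parameters.

A \emph{plan} is a sequence $(U_j,\gamma_j,c_j)$, for $j=1,\ldots,r$, which
defines machines $\M_1,\ldots,\M_r$ as follows.
\begin{itemize}
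\item $U_j$ is the support of a neutral vector $\vec h_j$ of $\M_{j-1}$.
\item $\gamma_j$ is a simple cycle in $U_j$ that ticks the clock $c_j$. It is
based at a state $(q_j,\sigma_j)$ in which $c_j$ is measured.
\item The triples $(q_j,\sigma_j,c_j)$ are pairwise distinct.
\item $\M_j$ extends $\M_{j-1}$ by the \emph{payments of type $j$}. For each
$\sigma\sqsupseteq\sigma_j$ in which $c_j$ is waiting, there is a payment from
$(q_j,\sigma)$ that changes $c_j$ to paid and does nothing else. Payments are
erased by $\pi$.
\end{itemize}
A \emph{solution of the plan} is a solution of $\M_r$ whose run meets the
following visiting condition: for each state $(q,\sigma)$ on a transition of some
$U_j$, it visits a state $(q,\sigma')$ with $\sigma'\sqsupseteq\sigma$.

The length of a plan is at most the number of triples. Whether a set is the
support of a neutral vector is an integer program. So all plans can be enumerated
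in elementary time. The solutions of a plan are those of a lower machine of
elementary size, which records the set of visited states of $\M_r$ in its control.

\paragraph{A solution of a plan gives a solution of $\M$.}
Fix a solution of a plan, with run $\rho$. The \emph{expansion} $\ex(\delta)$ of a
path $\delta$ of $\M_r$ is the path of $\M$ obtained by forgetting the statuses
and replacing each payment of type $j$ by $x(c_j)$ copies of $\ex(\gamma_j)$. This
is well founded, since $\gamma_j$ contains only payments of smaller types.

Define the current value of a clock as its number of ticks since its last reset. A
reset of $c$ is \emph{legal} if this value is at least $x(c)$. A closed path of
$\M$ is \emph{safe for} $\sigma$ if the following holds for each clock $c$.
\begin{itemize}
\item If $c$ is measured, the path does not reset $c$.
\item If $c$ is waiting, all resets of $c$ are legal, from any initial value.
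\item If $c$ is paid and its initial value is at least $x(c)$, then all resets of
$c$ are legal and its final value is at least $x(c)$.
\end{itemize}
Safety is preserved by concatenation, and by replacing $\sigma$ with
$\sigma'\sqsupseteq\sigma$.

We claim that if $\delta$ is a cycle of $\M_j$ at $(q,\sigma)$ without checks,
then $\ex(\delta)$ is safe for $\sigma$. By induction on $j$, the path that
replaces a payment is safe for the status at which the payment is made. If $c$ is
measured in $\sigma$, it is measured throughout $\delta$, and so $\ex(\delta)$
does not reset it. Otherwise $c$ is never measured, and we maintain the invariant
that its value is at least $x(c)$ whenever it is paid. Safe paths preserve this
invariant. A payment of type $i$ with $c_i=c$ establishes it, because
$\ex(\gamma_i)$ ticks $c$ and, being safe for $\sigma_i$, does not reset it. The
transitions underlying $\delta$ itself reset $c$ only when it is paid. This proves
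the claim.

Now consider $\ex(\rho)$, with further closed paths inserted that are safe for the
status at their point of insertion. All resets in this run are legal. For blocks
that are not measured, this follows from the same invariant. A measured block
receives no new reset and can only gain ticks.

It remains to restore~\eqref{eq:system}. For $j=r,\ldots,1$, let $k_j$ be the
number of payments of type $j$ in $\Psi(\rho)+\sum_{i>j}N_i\vec h_i$, and put
$N_j=k_j\,x(c_j)$. The vector $N_j(\vec h_j-\Psi(\gamma_j))$ is nonnegative and
balanced at every state, so it is a sum of cycles in $U_j$. By the visiting
condition and the claim, their expansions can be inserted safely into $\ex(\rho)$.

Let $\vec V=\Psi(\rho)+\sum_jN_j\vec h_j$, and let $\epsilon$ be the linear map
that sends the transition counts of a path to those of its expansion. Since
$\vec V$ has exactly $k_j$ payments of type $j$,
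\[
\epsilon(\vec V)=\pi(\vec V)+\sum_jN_j\,\epsilon(\Psi(\gamma_j)).
\]
The run that we built therefore has transition counts
$\epsilon\bigl(\vec V-\sum_jN_j\Psi(\gamma_j)\bigr)=\pi(\vec V)$. As all
$\vec h_j$ are neutral, it satisfies~\eqref{eq:system} with the same parameters.
It is a solution of $\M$.

\paragraph{Some plan allows fixing or unrolling.}
Suppose that $\M$ has a solution. Keeping all clocks measured gives a solution of
the empty plan. Choose a longest plan that has a solution, and among its solutions
choose one with the fewest checks, summed over all clocks. Let $\rho$ be its run,
and let $n_c$ be the number of checks of $c$. Let $\mu$ be the maximum of $1$, the
parameters, and the numbers $n_c$.

Let $\vec v$ consist of $\vec y$ and the counts in $\rho$ of the transitions
without checks. Let $B$ compute from $\vec v$ the flow imbalance at each state of
$\M_r$ and the contribution to the left side of~\eqref{eq:system}. Then
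$\norm{B\vec v}$ is at most an elementary multiple of $\mu$, since it is accounted
for by the ends of the run, the checks, the parameters, and $\vec b$. By
Lemma~\ref{lem:hilbert}, $\Psi(\rho)$ contains a neutral vector, with support $U$,
such that the transitions outside $U$ occur at most $C_1\mu$ times in $\rho$. Here
$C_1\ge1$ is computable and elementary in the size of $\M$.

Consider a block of a clock $c$ that ends in a check, taken from the preceding
reset of $c$ in the underlying run of $\M$, or from the start. We claim that it
contains no closed subpath in $U$ that ticks $c$. Otherwise there is a simple
cycle $\gamma$ in $U$ that ticks $c$ and is based at a state $(q,\sigma)$ visited
in this block. There are two cases.
\begin{itemize}
\item The triple $(q,\sigma,c)$ does not occur in the plan. Append $(U,\gamma,c)$
to the plan. Since $\rho$ uses all transitions of $U$, it is a solution of the
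longer plan. This contradicts the choice of the plan.
\item The triple is $(q_j,\sigma_j,c_j)$. Within the block, relabel $c$ as waiting
up to this visit and as paid after it, and insert a payment of type $j$. The
statuses only increase in $\sqsubseteq$, so all other payments remain available
and the visiting condition still holds. We obtain a solution with one check fewer,
which contradicts the choice of $\rho$.
\end{itemize}

Let $m$ be the number of states of $\M_r$. By the claim, a subpath of the block
that stays in $U$ has at most $m$ ticks of $c$. The last transition of the block
is not in $U$. So if the block has $g$ transitions outside $U$, its value is at
most $g(m+1)$. This value is at least $x(c)$. Summing over the $n_c$ blocks gives
\[
n_c\,x(c)\le C\mu\quad\text{for every clock $c$, where }C=(m+1)C_1 .
\]
If $\mu=1$, then all parameters are at most $C$. If $\mu=n_c$ for some clock $c$,
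then $x(c)\le C$. In these two cases fixing applies. Otherwise $\mu$ is the value
of a parameter $x$. Then $n_c\le C$ for every clock of $x$, and unrolling applies.

The algorithm enumerates all plans, and applies fixing and unrolling with the
bound $C$ to every parameter of the machine of each plan. If $\M$ has a solution,
then so does one of the resulting machines. Conversely, a solution of any of them
is a solution of a plan, and so gives a solution of $\M$. \qed

\end{document}
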